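\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}

\newcommand{\FF}{{\cal F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\ON}{\mathrm{ON}}

\begin{document}
\title{On product dimension and prophet inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Elements arrive one by one, each is active independently with a known
probability, and a gambler has to pick online many active elements
forming an independent set in each of $q$ matroids. By what factor can a
prophet, who sees everything in advance, do better? The standard example
is a disjoint union of cliques, and the rank bound of Lov\'asz,
Ne\v{s}et\v{r}il and Pultr on its product dimension shows that it cannot
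give a factor larger than $O(q/\log q)$. We prove that no example can, if
the matroids are representable over a common field. In fact the factor is
$\Theta(q/\log q)$ for the class of all set systems that obey the rank
bound. We also show that the same upper bound for weighted elements would
imply that the product dimension of $2^s$ disjoint cliques of size $s$ is
$\Omega(s\log\log s)$. The main proof combines the rank bound with a
maximum entropy coupling of many sparse samples of the prophet's solution.
\end{abstract}

\section{Introduction}

The product dimension of a graph is the least $q$ for which it has $q$
proper vertex colorings such that any two non-adjacent vertices agree in
one of them. (The usual definition also asks that no two vertices agree in
all colorings, which is automatic for the graphs considered here.) Let
$K_s(r)$ be the disjoint union of $r$ cliques of size $s$, and let $Q(s,r)$
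be its product dimension. Lov\'asz, Ne\v{s}et\v{r}il and Pultr \cite{LNP}
showed by a rank argument that $Q(2,r)=\lceil\log_2(2r)\rceil$, see also
\cite{Al}. Alon and Alweiss \cite{AA} proved that $Q(s,r)=(1+o(1))\log_2r$
for every fixed $s$. They asked what happens when $s$ grows with $r$, and
in particular about $Q(s,2^s)$. The known bounds are
$$
s\le Q(s,2^s)\le s\,e^{O(\sqrt{\log s})},
$$
where the upper bound is a recent result of Fotakis, Platanos and Tolias
\cite{FPT}.

One motivation for this question is the following problem of Kleinberg and
Weinberg \cite{KW}. An \emph{instance} consists of a family $\FF$ of
\emph{feasible} subsets of $[N]=\{1,\ldots,N\}$, closed under taking
subsets, and of independent nonnegative random values $X_1,\ldots,X_N$. A
gambler, who knows $\FF$ and the distributions, observes the values in this
order. Each element must be accepted or rejected when it is observed, and
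the accepted set must be feasible. Let $\ON$ be the largest expected total
value of a (possibly randomized) strategy, and let
$\OPT=\E\max_{F\in\FF}\sum_{j\in F}X_j$. The \emph{ratio} of the instance
is $\OPT/\ON$. How large can it be if $\FF$ is the intersection of $q$
matroids?

The ratio is $O(q)$ by \cite{KW}, and the constant was improved in
\cite{FSZ,CC,MNV}. For the lower bound, Kleinberg and Weinberg, following
\cite{BIK}, let $\FF$ consist of the cliques of $K_s(s^s)$, with
identically distributed values in $\{0,1\}$. This instance has ratio
$\Omega(s)$, and $\FF$ is an intersection of $Q(s,s^s)$ partition matroids.
Successive estimates of $Q(s,s^s)$ gave the lower bounds $\Omega(\sqrt q)$
in \cite{KW}, $q^{1/2+\Omega(1/\log\log q)}$ in \cite{SVW}, and
$q\,e^{-O(\sqrt{\log q})}$ in \cite{FPT}. A different construction in
\cite{FPT}, which uses $q$ distinct positive values, has ratio
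$\Omega(q/\log q)$. Saxena, Velusamy and Weinberg \cite{SVW} asked whether
the linear upper bound can be improved, and pointed out that this was open
even for partition matroids and identically distributed values in
$\{0,1\}$. Our first result answers the question in this case.

\begin{theo}
\label{t11}
Suppose that $\FF$ is the intersection of $q\ge2$ matroids representable
over a common field, and that all values lie in $\{0,1\}$. Then the ratio
is $O(q/\log q)$. The same holds if $\FF$ is the family of matchings of a
hypergraph whose edges have size at most $q$.
\end{theo}

As noted in \cite{FPT}, the inequality $Q(s,r)\ge\log_2r$ prevents the
clique example from giving more than $O(q/\log q)$. We show that the rank
argument behind this inequality limits all other zero-one examples as well.
Call two sets \emph{compatible} if they are disjoint and their union is in
$\FF$. A sequence of pairs $(A_t,B_t)$ is \emph{triangular} if $A_t$ and
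$B_t$ are compatible for every $t$, whereas $A_t$ and $B_{t'}$ are not
compatible whenever $t<t'$. We say that $\FF$ is \emph{$q$-thin} if for all
$a,b\ge0$, every triangular sequence in which all $|A_t|=a$ and all
$|B_t|=b$ has length at most $\binom{q(a+b)}{qa}$. The next statement is a
form of the skew two families theorem, see \cite{Lo,Fr}.

\begin{prop}
\label{p12}
Assign to each element a list of $q$ vectors in a vector space, and let
$\FF$ consist of all sets $F$ whose $q|F|$ vectors are linearly
independent. Then $\FF$ is $q$-thin. In particular, the families in Theorem
\ref{t11} are $q$-thin.
\end{prop}

Our main result determines the largest possible ratio for thin families, up
to a constant factor. Together with Proposition \ref{p12} it implies
Theorem \ref{t11}.

\begin{theo}
\label{t13}
Let $q\ge2$.
\begin{enumerate}
\item
Every instance with a $q$-thin family and values in $\{0,1\}$ has ratio
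$O(q/\log q)$.
\item
There are such instances with ratio $\Omega(q/\log q)$.
\end{enumerate}
\end{theo}

The bound depends neither on $N$ nor on the size of the feasible sets. For
comparison, Rubinstein \cite{Ru} proved an $O(\log N)$ bound for zero-one
values and arbitrary $\FF$, and Zhang and Zhang \cite{ZZ} recently studied
unions of families that have a small ratio.

In view of Theorem \ref{t11} and the lower bound of \cite{FPT}, it is
tempting to guess that for partition matroids and arbitrary values the
answer is $\Theta(q/\log q)$. Our last result shows that proving this
requires a new lower bound for the product dimension. Let $\rho(q)$ be the
supremum of the ratios of all instances, with arbitrary values, in which
$\FF$ is an intersection of $q$ partition matroids.

\begin{theo}
\label{t14}
For all sufficiently large $s$, if
$q\ge120\,Q(s,2^s)\log s/\log\log s$ then $\rho(q)\ge s/3$.
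\end{theo}

\begin{coro}
\label{c15}
If $\rho(q)=O(q/\log q)$ then $Q(s,2^s)=\Omega(s\log\log s)$. If
$Q(s,2^s)=O(s)$ then $\rho(q)=\Omega(q\log\log q/\log q)$.
\end{coro}

We stress that we do not determine the order of magnitude of either
$Q(s,2^s)$ or $\rho(q)$, and that Theorem \ref{t11} does not cover
arbitrary matroids.

In Section 2 we prove Proposition \ref{p12} and three lemmas. Theorem
\ref{t13} is proved in Section 3, and Theorem \ref{t14} in Section 4. We
end, in Section 5, with some remarks and open problems.

Logarithms are natural unless a base is indicated. We write $H$ for entropy
and $I$ for mutual information, and use their standard properties freely.
Sets are identified with their indicator vectors, and
$Y_{<j}=(Y_1,\ldots,Y_{j-1})$.

\section{Preliminaries}

We start with the proof of Proposition \ref{p12}. We may assume that the
field is infinite. Given a triangular sequence of length $\ell$, apply a
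generic linear map into a space of dimension $q(a+b)$, so that for each $t$
the vectors of $A_t\cup B_t$ are mapped to a basis. Let $M_{tt'}$ be the
determinant whose columns are the images of the vectors of $A_t$, followed
by those of $B_{t'}$. If $A_t$ and $B_{t'}$ are not compatible, then these
columns are dependent. Thus $M$ is a triangular matrix with a nonzero
diagonal, and its rank is $\ell$. By the Laplace expansion along the first
$qa$ columns, its rank is at most $\binom{q(a+b)}{qa}$, as needed.

For an intersection of $q$ represented matroids, work in the direct sum of
the $q$ spaces and assign to each element the $q$ vectors representing it.
For a hypergraph, add private vertices to each edge until its size is $q$,
and assign to it the unit vectors of its vertices. This completes the
proof.

From now until the end of Section 3 all values lie in $\{0,1\}$. We call
$j$ \emph{active} if $X_j=1$, and put $p_j=\Pr[X_j=1]$. The first lemma
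converts any random feasible set into a strategy.

\begin{lemma}
\label{l21}
Let $T$ be a random member of $\FF$, and for each $j$ let $G_j$ be a random
variable that determines $T\cap[j-1]$. Then
$$
\ON\ge\sum_j\E\min\{p_j,\Pr[j\in T\mid G_j]\}.
$$
\end{lemma}

\begin{proof}
The gambler generates a copy of $T$, one element at a time. Let $\pi_j$ be
the conditional probability that $j\in T$, given the part $T\cap[j-1]$
generated so far. As $X_j$ is independent of this part, the gambler can put
$j$ in $T$ with probability $\pi_j$, in such a way that $j$ is both active
and in $T$ with probability $\min\{p_j,\pi_j\}$. Accepting the active
members of $T$ yields $\sum_j\E\min\{p_j,\pi_j\}$. The lemma follows from
Jensen's inequality, since $\min\{p_j,\cdot\}$ is concave.
\end{proof}

A \emph{recoupling} of a pair $(U,V)$ of random variables is a joint
distribution with the same two marginals. The next lemma shows that if a
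relation has no long triangular sequence, then it can be satisfied with
little mutual information. The form of the minimizer in its proof is the
familiar one from matrix scaling \cite{Si}.

\begin{lemma}
\label{l22}
Let $\Gamma$ be a relation between two finite sets. Suppose that every
sequence of pairs $(u_t,v_t)\in\Gamma$ with $(u_t,v_{t'})\notin\Gamma$ for
all $t<t'$ has length at most $D$. Then every pair $(U,V)$ supported on
$\Gamma$ has a recoupling supported on $\Gamma$ with $I(U;V)\le\log D+3$.
\end{lemma}

\begin{proof}
Let $\nu_1,\nu_2$ be the marginals, which we may assume to be positive
everywhere. For a recoupling $\pi$ put
$f(u,v)=\pi(u,v)/(\nu_1(u)\nu_2(v))$, so that its mutual information is
$\E_\pi\log f$. Given $M>0$, choose a recoupling $\pi$ minimizing
$\E_\pi\log f+M\pi(\Gamma^c)$. Since the derivative of $y\log y$ at $0$ is
$-\infty$, this minimizer is positive everywhere: otherwise we could
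improve it by moving slightly towards $\nu_1\times\nu_2$. By Lagrange
multipliers there are therefore positive functions $g,h$ such that
$f(u,v)=g(u)h(v)$ for all $(u,v)\in\Gamma$.

Fix an integer $n\ge1$ and put $\Gamma_n=\{(u,v)\in\Gamma:f(u,v)\ge n\}$.
For $(u,v)\in\Gamma_n$ define
$$
C(u,v)=\{u':(u',v)\in\Gamma,\ g(u')\ge g(u)\}.
$$
Each $u'$ in this set satisfies $f(u',v)\ge n$. As
$\sum_{u'}f(u',v)\nu_1(u')=1$, it follows that $\nu_1(C(u,v))\le1/n$.
Draw $n$ independent pairs $(u_t,v_t)$ from $\pi$. Keep the pair numbered
$t$ if it lies in $\Gamma_n$ and $u_{t'}\notin C(u_t,v_t)$ for all
$t'\ne t$. Each pair is kept with probability at least
$\pi(\Gamma_n)(1-1/n)^{n-1}\ge\pi(\Gamma_n)/e$. The kept pairs, listed in
non-increasing order of $g(u_t)$, form a sequence as in the statement of
the lemma. Hence $\pi(\Gamma_n)\le eD/n$.

Comparison with the original distribution of $(U,V)$ shows that
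$M\pi(\Gamma^c)$ is bounded independently of $M$. Let $M$ tend to infinity
along a sequence for which $\pi$ converges. The limit is a recoupling
supported on $\Gamma$, and it satisfies $\pi(f>n)\le eD/n$ for all integers
$n\ge1$. Thus $\pi(f>y)\le2eD/y$ for all real $y\ge1$, and
$$
\E_\pi\log f\le\int_0^\infty\min\{1,2eDe^{-t}\}\,dt
=\log(2eD)+1\le\log D+3.\qedhere
$$
\end{proof}

For thin families we need a version that allows sets of varying sizes.

\begin{lemma}
\label{l23}
Let $\FF$ be $q$-thin, where $q\ge5$, and let $k\ge1$. Let $U,V$ be random
variables with finitely many values, and let $A=A(U)$ and $B=B(V)$ be sets
that are always compatible. If $n\ge\max\{1,\E|A\cup B|\}$, then $(U,V)$
has a recoupling in which $A$ and $B$ are always compatible and
$$
I(U;V)\le2qk\,\E|A|+2qe^{-k}n.
$$
\end{lemma}

\begin{proof}
Put $\delta=e^{-k}$. Let $W=0$ if $A$ is empty, and let $W=(|A|,|B|)$
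otherwise. We recouple separately for each value of $W$. Given $W=0$, make
$U$ and $V$ independent. Given $W=(a,b)$, apply Lemma \ref{l22} with
$$
D=\binom{q(a+b)}{qa}\le\delta^{-qa}(1+\delta)^{q(a+b)}.
$$
The resulting recoupling satisfies
$I(U;V\mid W)\le(qk+3)\E|A|+q\delta n$.

To bound $H(W)$, put $w(0)=1$ and $w(a,b)=\delta^{2a}e^{-\delta b}$ for
$a\ge1$, $b\ge0$. The sum of these weights is at most $1+2\delta$, and
hence
$$
H(W)\le\E\log\frac{1+2\delta}{w(W)}\le2\delta+2k\,\E|A|+\delta n.
$$
The result follows, as $I(U;V)\le H(W)+I(U;V\mid W)$.
\end{proof}

Finally, let $d(z\|p)=z\log\frac zp+(1-z)\log\frac{1-z}{1-p}$ denote the
relative entropy of two coins. It is nonnegative, and its second term is at
least $-z$. Therefore
\begin{equation}
\label{e1}
d(z\|p)\ge(t-1)z\qquad\mbox{whenever }z\ge e^tp.
\end{equation}

\section{Thin families}

\subsection{The lower bound}

Part 2 of Theorem \ref{t13} follows from the example of \cite{BIK,KW}. Let
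$s$ be the largest integer with $r=s^s\le2^{q-1}$. Let $\FF$ consist of the
cliques of $K_s(r)$, and let all $p_j=1/s$. With probability at least
$1-1/e$ some component is entirely active, so $\OPT\ge(1-1/e)s$. After the
first acceptance the gambler is confined to one component, so $\ON\le2$.
The ratio is thus $\Omega(q/\log q)$.

It remains to check that $\FF$ is $q$-thin. If $a=0$ or $b=0$, a triangular
sequence has length at most $1$. Otherwise, by the case $q=1$ of
Proposition \ref{p12}, at most $\binom{a+b}{a}$ of its pairs lie in any one
component. Its length is therefore at most
$r\binom{a+b}{a}\le\binom{a+b}{a}^q\le\binom{q(a+b)}{qa}$.

\subsection{One sample}

We turn to part 1. The plan is to sample the prophet's solution so sparsely
that the sample reveals little about the future. Elements that are
informative have to be sampled at a low rate. We make up for this by taking
many samples, and by using Lemma \ref{l23} to make them nearly independent
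while keeping their union feasible.

A $q$-thin family is also $(q+1)$-thin, so we may assume that $q\ge55$. We
may also assume that all $p_j$ are positive and all singletons are
feasible. Put
$$
\mu=\OPT,\qquad\alpha=\frac{\log q}{2000\,q}.
$$
We prove that $\ON\ge\alpha\mu/8$. Since $\sum_jp_j\ge\mu$, accepting the
first active element gives $\ON\ge1-e^{-\mu}\ge\min\{1,\mu\}/2$. This
suffices if $\alpha\mu\le4$, so assume that $\alpha\mu>4$.

Let $S=S(X)$ be a largest feasible set of active elements. Define a random
subset $Y$ of $S$ by going over the elements in order. Suppose that the
joint distribution of $X$ and $Y_{<j}$ has been defined, and put
$$
z_j=\Pr[X_j=1\mid Y_{<j}],\qquad x_j=\Pr[j\in S\mid Y_{<j}].
$$
Note that $x_j\le z_j$. Define
$$
\sigma_j=\log\frac{z_j}{x_j},\qquad
\kappa_j=\Big\lfloor\frac{\sigma_j}{40q}\Big\rfloor,\qquad
\theta_j=\frac{\alpha}{\kappa_j+1},
$$
where $\sigma_j=0$ if $x_j=0$. All these quantities are functions of
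$Y_{<j}$. If $j\in S$, put $j$ in $Y$ with probability $\theta_j$, using a
fresh coin. Thus $\Pr[j\in Y\mid Y_{<j}]=\theta_jx_j$ and
$\sum_j\E x_j=\mu$.

\begin{lemma}
\label{l31}
$\sum_j\E\,d(z_j\|p_j)\le41q\alpha\mu$.
\end{lemma}

\begin{proof}
The $j$th summand is $I(X_j;Y_{<j})$. Put $\Phi_j=I(X_{\ge j};Y_{<j})$, so
that $\Phi_1=\Phi_{N+1}=0$. By the chain rule,
$$
\Phi_j=I(X_j;Y_{<j})+I(X_{>j};Y_{<j}\mid X_j).
$$
Since $X_j$ and $X_{>j}$ are independent,
$$
\Phi_{j+1}\le I(X_{>j};Y_{\le j}\mid X_j)
=I(X_{>j};Y_{<j}\mid X_j)+I(X_{>j};Y_j\mid Y_{<j},X_j).
$$
Subtracting and summing over $j$ we get
$$
\sum_jI(X_j;Y_{<j})\le\sum_jI(X_{>j};Y_j\mid Y_{<j},X_j).
$$
Fix a value of $Y_{<j}$. If $x_j=0$ or $X_j=0$ then $Y_j=0$, and there is
no contribution to the right-hand side. Otherwise, given $X_j=1$, the event
$j\in S$ has probability $w=x_j/z_j$, and $Y_j$ depends on $X$ only through
this event. The binary entropy function $h$ satisfies
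$y\log(1/y)\le h(y)\le y\log(e/y)$. Hence the mutual information, under
this conditioning, is at most
$$
h(\theta_jw)-w\,h(\theta_j)\le\theta_jw(\sigma_j+1)\le41q\alpha w.
$$
Multiplying by the probability $z_j$ that $X_j=1$, averaging over $Y_{<j}$
and summing over $j$ gives the result.
\end{proof}

Call $j$ \emph{good} (for $Y$) if $z_j\le\sqrt q\,p_j$. This depends only
on $Y_{<j}$. As $\alpha\sqrt q\le1$,
\begin{equation}
\label{e2}
\theta_jx_j\le e^{-\sigma_j}p_j\qquad\mbox{for every good }j.
\end{equation}
If $j$ is not good, then (\ref{e1}) gives
$d(z_j\|p_j)\ge(\frac12\log q-1)z_j\ge\frac14x_j\log q$. By Lemma
\ref{l31},
$$
\E\sum_{j\ \mathrm{not\ good}}x_j\le\frac{164\,q\alpha\mu}{\log q}
\le\frac\mu4.
$$
Suppose that the expected sum of $x_j$ over the good $j$ with $\kappa_j=0$
is at least $\mu/4$. Then (\ref{e2}) and Lemma \ref{l21}, applied with
$T=Y$ and $G_j=Y_{<j}$, give $\ON\ge\alpha\mu/4$. We may thus assume that
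\begin{equation}
\label{e3}
\E\sum_{j\ \mathrm{good},\ \kappa_j\ge1}x_j\ge\frac\mu2.
\end{equation}

\subsection{Many samples}

Let $K$ be the largest possible value of any $\kappa_j$. It is finite,
since $Y$ takes finitely many values. For $1\le k\le K$ put
$$
L_k(Y)=\{j\in Y:j\mbox{ is good and }\kappa_j\ge k\},\qquad
n_k=\E|L_k(Y)|,
$$
and let $n=\sum_kn_k$. By (\ref{e3}),
\begin{equation}
\label{e4}
n=\E\sum_{j\ \mathrm{good}}\frac{\alpha\kappa_j}{\kappa_j+1}\,x_j
\ge\frac{\alpha\mu}{4}\ge1.
\end{equation}
It therefore suffices to show that $\ON\ge n/2$.

Let $Y^1,\ldots,Y^K$ be copies of $Y$ that are conditionally independent
given $X$, and define
$$
A_k=L_k(Y^k)\setminus\bigcup_{l<k}L_l(Y^l),\qquad T=\bigcup_kA_k.
$$
The sets $A_k$ are pairwise disjoint, and $T$ is feasible because
$T\subseteq S$. Fix $X$ and $j$. The $K$ events $j\in L_k(Y^k)$ are then
independent. The sum $\lambda$ of their probabilities is at most
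$\E[\theta_j\kappa_j\mid X]\le\alpha$, and so their union has probability
at least $1-e^{-\lambda}\ge3\lambda/4$. It follows that
\begin{equation}
\label{e5}
\frac{3n}{4}\le\sum_k\E|A_k|\le n.
\end{equation}

We record the deleted elements in strings $\beta^k\in\{0,1\}^N$. For
$i\le|L_k(Y^k)|$, the $i$th bit of $\beta^k$ indicates whether the $i$th
smallest member of $L_k(Y^k)$ lies in $A_k$. The remaining bits are
independent and uniform. Put $U_k=(Y^k,\beta^k)$. Then $A_k$ is a function
of $U_k$, and $A_k\cap[j-1]$ is a function of $Y^k_{<j}$ and $\beta^k$.
Moreover $H(\beta^k\mid Y^k)\ge(N-n_k)\log2$, and thus
\begin{equation}
\label{e6}
I(Y^k;\beta^k)\le n_k.
\end{equation}

We now forget $X$. Consider all joint distributions of $(U_1,\ldots,U_K)$
in which each $U_k$ has the distribution above, the sets $A_k$ are pairwise
disjoint, and their union $T$ is feasible. These distributions form a
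nonempty compact set. For the rest of the proof we work with \emph{one of
maximum entropy}. Inequalities (\ref{e5}) and (\ref{e6}) remain valid,
since they involve only the marginals.

Let $V_k=(U_l)_{l\ne k}$. The entropy being maximized equals
$H(U_k)+H(V_k)-I(U_k;V_k)$. Every recoupling of $(U_k,V_k)$ that keeps
$A_k$ compatible with $\bigcup_{l\ne k}A_l$ belongs to our set of
distributions. Hence Lemma \ref{l23} shows that for all $k$ simultaneously,
$$
I(U_k;V_k)\le2qkn_k+2qe^{-k}n.
$$
Together with (\ref{e6}) this gives
\begin{equation}
\label{e7}
I(Y^k;\beta^k,V_k)\le I(Y^k;\beta^k)+I(U_k;V_k)\le3qkn_k+2qe^{-k}n.
\end{equation}

Let $G_j$ consist of all the prefixes $Y^l_{<j}$ and all the strings
$\beta^l$, $1\le l\le K$. It determines $T\cap[j-1]$. Write
$x^k_j,\sigma^k_j,\kappa^k_j,\theta^k_j$ for the quantities of the previous
subsection evaluated at $Y^k_{<j}$, and put
$\pi^k_j=\Pr[j\in Y^k\mid G_j]$. By the chain rule,
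\begin{equation}
\label{e8}
\begin{split}
\sum_j\E\,d(\pi^k_j\|\theta^k_jx^k_j)
&=\sum_jI(Y^k_j;G_j\mid Y^k_{<j})\\
&\le\sum_jI(Y^k_j;\beta^k,V_k\mid Y^k_{<j})=I(Y^k;\beta^k,V_k).
\end{split}
\end{equation}

Call a pair $(j,k)$ \emph{safe} if $j$ is good for $Y^k$,
$\kappa^k_j\ge k$, and $\pi^k_j\le e^{20qk}\theta^k_jx^k_j$. This is
determined by $G_j$. A safe pair has $\sigma^k_j\ge40qk$, and so by
(\ref{e2}) it satisfies $\pi^k_j\le e^{-20qk}p_j\le2^{-k}p_j$. As the sets
$A_k\subseteq Y^k$ are pairwise disjoint, it follows that
\begin{equation}
\label{e9}
\min\{p_j,\Pr[j\in T\mid G_j]\}\ge
\sum_{k:\ (j,k)\ \mathrm{safe}}\Pr[j\in A_k\mid G_j].
\end{equation}

If $j\in A_k$ and $(j,k)$ is not safe, then necessarily
$\pi^k_j>e^{20qk}\theta^k_jx^k_j$. In this case (\ref{e1}) gives
$\pi^k_j\le d(\pi^k_j\|\theta^k_jx^k_j)/(19qk)$. By (\ref{e7}) and
(\ref{e8}), the expected number of unsafe pairs $(j,k)$ with $j\in A_k$ is
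at most
$$
\sum_{k=1}^K\frac{3qkn_k+2qe^{-k}n}{19qk}
\le\frac{n}{19}\Big(3+\frac{2}{e-1}\Big)\le\frac n4.
$$
Lemma \ref{l21}, together with (\ref{e9}), (\ref{e5}) and (\ref{e4}), now
yields
$$
\ON\ge\frac{3n}{4}-\frac n4\ge\frac{\alpha\mu}{8}.
$$
This completes the proof of Theorem \ref{t13}, and hence that of Theorem
\ref{t11}.

\section{General values}

In this section we prove Theorem \ref{t14}. We place a copy of the clique
example at each node of a tree, and use a Reed--Solomon code so that
choices made below a node determine the only clique that is still available
at it. The idea of presenting the less valuable elements first is taken
from Rubinstein and Singla \cite{RS} and from \cite{FPT}. Codes appear in
lower bounds for general set systems in \cite{Zh}.

Let $s$ be large, and put
$$
L=\Big\lfloor\frac14\log\log s\Big\rfloor,\qquad m=\lfloor s/L\rfloor,
\qquad p=s^{-2}.
$$
Let $\kappa$ be the smallest multiple of $5^L$ that is at least
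$10\log s/L$. As $5^L\le\sqrt{\log s}$, we have $\kappa\le11\log s/L$. Let
$\mathbb{K}$ be the field with $2^s$ elements.

Take the complete $5$-ary tree with $L$ levels, the root being at depth
$0$. For a node $u$ at depth $i$ put $w(u)=5^{-i}$. This is the fraction of
the leaves that lie in the subtree of $u$, and $\sum_uw(u)=L$. Each node
$u$ \emph{owns} $2\kappa$ \emph{tests}. A test owned by $u$ is a path from
$u$ to a leaf of its subtree (the same path may serve as several tests),
and each such leaf is the end of equally many of them. The number of tests
that pass through $u$ and are owned by its proper ancestors is at most
$2\kappa\sum_{i\ge1}5^{-i}=\kappa/2$. We call these tests \emph{inherited}.

A \emph{label} of $u$ is a polynomial $P$ over $\mathbb{K}$ of degree less
than $\kappa$. It assigns a member of $\mathbb{K}$ to every test through
$u$. The tests owned by $u$ receive the values of $P$ at $2\kappa$ fixed
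distinct points, and the inherited tests receive the coefficients of $P$ in
fixed distinct positions. Thus any $\kappa$ of the owned tests determine
the label, whereas any assignment to the inherited tests is realized by at
least $2^{s\kappa/2}$ labels.

The elements of the instance are all triples $(u,a,P)$, where $u$ is a
node, $a\in[m]$, and $P$ is a label of $u$. Such an element is active with
probability $p$. Its value is $w(u)$ if it is active, and $0$ otherwise.
The nodes are presented in order of decreasing depth, and the elements of
each node arrive consecutively.

Identify the vertices of $K_s(2^s)$ with $\mathbb{K}\times[s]$, where the
first coordinate specifies the clique. Let $u$ be a node at depth $i$, and
let $\tau$ be a test through $u$. The \emph{$\tau$-image} of $(u,a,P)$ is
the vertex $(y,im+a)$, where $y$ is what $P$ assigns to $\tau$. A set is
feasible if for every test $\tau$, any two of its members at nodes of
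$\tau$ have adjacent $\tau$-images.

We first count the matroids. If two tests share a node, then both pass
through the lower of their two owners. So by working from the root
downwards we can split the tests into at most $5\kappa/2$ classes, each
consisting of pairwise disjoint paths. Fix $Q(s,2^s)$ colorings as in the
definition of the product dimension. For each class and each coloring
define a partition of the elements: two elements share a block if they lie
on the same test $\tau$ of the class and their $\tau$-images have the same
color. A set is feasible if and only if it has at most one element in each
block of each of these partitions. The number of partitions is at most
$$
\frac{5\kappa}{2}\,Q(s,2^s)\le\frac{120\,Q(s,2^s)\log s}{\log\log s}.
$$

The prophet chooses labels from the root downwards. At each node there are
at least $2^{s\kappa/2}\ge s^{3m}$ labels that agree on the inherited tests
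with the labels chosen before. For each of them, independently, all $m$
elements are active with probability $s^{-2m}$. The probability that there
is no such label is at most $e^{-s^m}$. Hence, with probability $1-o(1)$,
the prophet finds one at every node. The corresponding elements form a
feasible set, and so $\OPT\ge(1-o(1))mL=(1-o(1))s$.

Now consider a gambler, who may be assumed to accept only active elements.
Call a node \emph{used} if one of its elements is accepted. All elements
accepted at a node have the same label. Therefore, after the first
acceptance at a node, the expected number of further acceptances there is
at most $mp$. Call $u$ \emph{locked} if at least half of the leaves of its
subtree lie in subtrees of used proper descendants of $u$. This is decided
before the elements of $u$ arrive. If $u$ is locked, then at least $\kappa$
of its own tests pass through used descendants, and at most one label of
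$u$ is still available. The expected number of acceptances at $u$ is then
at most $mp$. The gambler's expected value is thus at most
$$
mpL+\E\sum_{u\ \mathrm{used,\ not\ locked}}w(u).
$$
If $u$ is used and not locked, then for more than half of the leaves in its
subtree, $u$ is the lowest used node on the path from that leaf to the
root. Hence the last sum never exceeds $2$, and $\ON\le2+1/s$. The ratio is
at least $s/3$ for large $s$, which proves Theorem \ref{t14}.

To deduce Corollary \ref{c15}, let $q$ be the smallest integer allowed in
Theorem \ref{t14}, and note that $q\ge s$. If $\rho(q)=O(q/\log q)$, then
$s=O(q/\log s)=O(Q(s,2^s)/\log\log s)$. If $Q(s,2^s)=O(s)$, then for every
large $q$ the theorem applies with $s=\lfloor cq\log\log q/\log q\rfloor$,
where $c>0$ is a small constant.

\section{Concluding remarks and open problems}

For $q$ partition matroids and values in $\{0,1\}$, identically distributed
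or not, the largest possible ratio lies between
$$
q\,e^{-O(\sqrt{\log q})}\qquad\mbox{and}\qquad O(q/\log q).
$$
Any improvement in the order of the upper bound would, by the clique
example, show that $Q(s,s^s)=\omega(s\log s)$. By the inequality
$Q(s,r_1r_2)\le Q(s,r_1)+Q(s,r_2)$ of \cite{AA}, this would give
$Q(s,2^s)=\omega(s)$. Corollary \ref{c15} says that extending the upper
bound to arbitrary values would give the same conclusion. So Theorem
\ref{t11} cannot be strengthened in either of these directions without
deciding whether $Q(s,2^s)$ is linear in $s$. This remains open, as do the
conjectures of \cite{AA} on the size of $Z_s$-covering families.

Representability is used only in Proposition \ref{p12}. It would be
interesting to know whether the ratio is $o(q)$ for intersections of $q$
arbitrary matroids, even for zero-one values.

Finally, the strategy in Section 3 uses the order of arrival, which is
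fixed and known in our model, and it is not computationally efficient. We
do not know whether the bound of Theorem \ref{t11} can be attained by an
efficient strategy, or by one that does not know the order in advance.

\end{document}
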